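\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\acc}{acc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}

\title{Reflective Forcing Without Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the restrictions that Hayut and Karagila found for reflective forcings, which give a regular cardinal $\kappa$ an uncountable cofinality $\mu$. Such a forcing changes a cofinality below $\kappa$. If it keeps $\kappa$ a strong limit, then in the ground model $\kappa$ is $\mu$-Mahlo, a form of simultaneous stationary reflection holds, and $\square(\kappa)$ fails. We obtain all of this from one elementary fact about sequences of clubs. The proof also shows that reflection and the failure of $\square(\kappa)$ do not need the strong limit hypothesis.
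\end{abstract}
\maketitle

\section{Introduction}

In this paper we revisit the reason why Prikry forcing has no equally well-behaved counterpart for uncountable cofinalities. Hayut and Karagila \cite{HK} isolated a consequence of homogeneity, which they called being $(\kappa,\mu)$-reflective. Their main results are that a reflective forcing changes the cofinality of a cardinal below $\kappa$, and that if $\kappa$ stays a strong limit then it has several large cardinal properties in the ground model \cite[Theorems~13 and~18]{HK}.

Their proof forces a second time, with a quotient of $\mathcal P(\kappa)$, and studies a generic ultrapower that may be ill-founded. It needs a chain condition for the quotient, two lemmas on the ultrapower embedding, and a bound of Magidor on the size of initial segments of the ultrapower. To return to the ground model it uses that $\kappa$-c.c.\ forcings preserve stationary subsets of $\kappa$ and do not thread $\square(\kappa)$ sequences. We avoid the second forcing altogether, and with it the ultrapower, the preservation theorems and all cardinal exponentiation estimates. Beyond the basics of forcing and clubs, the only result we use is Fodor's lemma.

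In Section~\ref{sec:reflective} we recall the definition and restate it in terms of the club filter of the extension. Section~\ref{sec:clubs} contains the one real step: given any ground model sequence of clubs, there are many ordinals each of which is an accumulation point of almost all of them. Stationary reflection follows at once. In Section~\ref{sec:main} we read off the remaining conclusions, each in a few lines. The individual devices have precedents, notably in \cite{HK} itself, in the theory of indecomposable ultrafilters and ideals \cite{Prikry,Eisworth}, and in recent work on $\HOD$ \cite{Goldberg,GP}; we credit them where they occur. Our contribution is the reduction of the whole theorem to this one step.

We work in $\mathsf{ZFC}$ and follow the notation of \cite{Jech}. The ground model is $V$, and $V[G]$ denotes a generic extension by the forcing $\PP$ under discussion. Notions are computed in $V$ unless another model is named. Limit ordinals are nonzero, and for a club $C\subseteq\alpha$ the set of its limit points below $\alpha$ is $\acc C$. A set $S$ \emph{reflects} at $\alpha$ if $\cf(\alpha)>\omega$ and $S\cap\alpha$ is stationary in $\alpha$.

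\section{Reflective Forcing}\label{sec:reflective}

Fix regular cardinals $\kappa>\mu>\omega$.

\begin{definition}[{\cite[Definition~10]{HK}}]
A forcing $\PP$ is \emph{$(\kappa,\mu)$-reflective} if it adds no subsets of $\mu$, it has a name $\dot c$ for an increasing, continuous and cofinal map from $\mu$ to $\kappa$, and there is an ideal $I\in V$ on $\kappa$ such that for each stationary $S\subseteq\kappa$ in $V$ it is forced that $S\in I$ exactly when $\dot c^{-1}(S)$ is non-stationary in $\mu$.
\end{definition}

We will use only two consequences of the definition.
\begin{enumerate}
\item[(A)] Every extension $V[G]$ satisfies $\cf(\kappa)=\mu<|\kappa|$.
\item[(B)] For $X\subseteq\kappa$ in $V$, whether $X$ is stationary in $V[G]$ does not depend on $G$.
\end{enumerate}
For (A), note that singularizing $\mu$, or well-ordering it in type $\kappa$, would add a subset of $\mu$. For (B), a set $X$ is stationary in $V[G]$ exactly when its preimage under $\dot c^G$ is stationary in $\mu$. So $I$ settles the matter for the stationary sets of $V$, and the other sets remain non-stationary.

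From now on $\PP$ is any forcing satisfying (A) and (B). In an extension $V[G]$, the letter $c$ denotes an increasing, continuous and cofinal map from $\mu$ to $\kappa$. Define in $V$
\[F=\{X\subseteq\kappa\mid\ \forces_\PP\check X\text{ contains a club}\},\qquad
T=\{\alpha<\kappa\mid\exists p\in\PP\ \ p\forces_\PP\cf(\check\alpha)<\check\mu\}.\]
Then $F$ is a proper filter containing the clubs of $V$, so its members are stationary in $V$. Also $T\in F$, since $T$ contains $\acc(\rng c)$. We say \emph{almost all} for ``all members of some set in $F$'', and we call $X\subseteq\kappa$ in $V$ \emph{positive} if $\kappa\setminus X\notin F$. By (B), both notions can be tested in any extension we like: $X\in F$ if and only if it contains a club there, and $X$ is positive if and only if it is stationary there.

The following two observations also underlie \cite[Lemmas~14 and~15]{HK}.

\begin{lemma}\label{lem:filter}
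Let $X\subseteq\kappa$ be in $V$.
\begin{enumerate}
\item If in some $V[G]$ the set $X$ contains an intersection of fewer than $\mu$ members of $F$, then $X\in F$.
\item If $X$ is positive and $f\in V$ is regressive on $X$, then $\{\alpha\in X\mid f(\alpha)<\gamma\}$ is positive for some $\gamma<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $V[G]$. Fewer than $\mu=\cf(\kappa)$ clubs intersect in a club, which gives (1). For (2), each limit $i$ in the stationary set $c^{-1}(X)$ has some $j<i$ with $f(c(i))<c(j)$. By Fodor's lemma one $j$ serves stationarily many $i$. Take $\gamma=c(j)$.
\end{proof}

\section{Sequences of Clubs}\label{sec:clubs}

A \emph{$C$-sequence} assigns to each limit ordinal $\alpha<\kappa$ a club $C_\alpha\subseteq\alpha$. In his work on inner models that can see the $\omega$-club filter, Goldberg \cite[Section~2.2]{Goldberg} presses down on the maps $\alpha\mapsto\min(C_\alpha\setminus\beta)$ to find intervals that meet $C_\alpha$ for stationarily many $\alpha$. We need to meet infinitely many intervals at once, so we improve ``stationarily many'' to ``almost all''. The improvement comes from the count behind \cite[Theorem~1]{HK}: a club of size $\mu$ cannot meet more than $\mu$ disjoint sets.

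\begin{theorem}\label{thm:clubs}
For every $C$-sequence in $V$ there is a club $D\subseteq\kappa$ in $V$ such that for each $\delta\in D\cap T$,
\[\{\alpha<\kappa\mid\delta\in\acc C_\alpha\}\in F.\]
\end{theorem}
\begin{proof}
We claim that for every $\beta<\kappa$ there is $g(\beta)<\kappa$ such that $C_\alpha$ meets $[\beta,g(\beta))$ for almost all $\alpha$. Suppose this fails at $\beta$, and let $f(\alpha)=\min(C_\alpha\setminus\beta)$ for limit $\alpha>\beta$. For every $\gamma<\kappa$ the set $\{\alpha\mid f(\alpha)\geq\gamma\}$ is then positive, so Lemma~\ref{lem:filter}(2) gives $\gamma'<\kappa$ such that $f^{-1}([\gamma,\gamma'))$ is positive. Iterating this in $V$, where $\kappa$ is regular, we get $\kappa$ pairwise disjoint intervals with positive preimages. In $V[G]$ each of these preimages meets $\rng c$, so $|\kappa|\leq\mu$ there. This contradicts (A).

Choose $g$ in $V$, and let $D$ be the club of limit ordinals closed under $g$. Given $\delta\in D\cap T$, pass to an extension in which $\delta$ has a cofinal subset $b$ of size less than $\mu$. If $\alpha>\delta$ and $C_\alpha$ meets $[\beta,g(\beta))$ for every $\beta\in b$, then $\delta\in\acc C_\alpha$. These are fewer than $\mu$ requirements on $\alpha$, each defining a set in $F$, so Lemma~\ref{lem:filter}(1) finishes the proof.
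\end{proof}

\begin{corollary}\label{cor:reflection}
In $V$, every stationary $S\subseteq T$ reflects at almost all $\alpha$.
\end{corollary}
\begin{proof}
Choose a $C$-sequence with $S\cap\acc C_\alpha=\varnothing$ whenever $S$ does not reflect at $\alpha$; if $\cf(\alpha)=\omega$, a club of order type $\omega$ will do. Take $D$ from Theorem~\ref{thm:clubs} and any $\delta\in D\cap S$. Then $\delta\in S\cap\acc C_\alpha$ for almost all $\alpha$.
\end{proof}

The claim in the proof of Theorem~\ref{thm:clubs} is an instance of weak normality \cite{Kanamori}. The passage from weak normality and indecomposability to reflection and degrees of Mahloness goes back, for ultrafilters, to Prikry and Silver (see \cite{Prikry}). Eisworth \cite[Section~3]{Eisworth}, building on Shelah, uses weak saturation in a similar way and obtains simultaneous reflection from ideals that are both weakly $\theta$-saturated and $\theta$-indecomposable for a regular $\theta<\kappa$. Testing the largeness of $\kappa$ on arbitrary $C$-sequences is an idea from Todor\v{c}evi\'c \cite{Todorcevic}.

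\section{Cofinalities, Mahlo Cardinals and Squares}\label{sec:main}

We now prove the results of Hayut and Karagila, starting with \cite[Theorem~13]{HK}.

\begin{theorem}\label{thm:cofinality}
Let $\PP$ be $(\kappa,\mu)$-reflective, or just satisfy \textup{(A)} and \textup{(B)}. In every $V[G]$, some $\lambda<\kappa$ that is regular and uncountable in $V$ has cofinality $\omega$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:reflection} with $S=T$, almost all $\alpha$ have uncountable cofinality in $V$. So $V[G]$ has a club of such ordinals. Its least limit point $\alpha$ has cofinality $\omega$ in $V[G]$, and hence so does $\lambda=\cf^V(\alpha)$.
\end{proof}

The next lemma replaces Magidor's bound. Its covering argument is the one in \cite[Section~2.2]{Goldberg}. Goldberg and Poveda \cite{GP} proved the corresponding statement for $\HOD$ and the universe in place of $V$ and $V[G]$, and a counterpart of Theorem~\ref{thm:cofinality} is deduced from it in \cite[Theorem~3.20]{BCGHP}.

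\begin{lemma}\label{lem:regular}
If $\kappa$ is a cardinal in some $V[G]$, then almost all $\alpha$ are regular in $V$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{lem:filter}(2), there is $\theta<\kappa$ such that the set $X$ of limit $\alpha<\kappa$ with $\cf(\alpha)<\theta$ is positive. Apply Theorem~\ref{thm:clubs} to clubs $C_\alpha$ of order type $\cf(\alpha)$. Since $X\cap\rng c$ meets every set in $F$,
\[D\cap T\subseteq\bigcup\{C_\alpha\mid\alpha\in X\cap\rng c\}.\]
The left side has order type $\kappa$, while in $V[G]$ the right side has size at most $|\theta|\cdot\mu<\kappa$.
\end{proof}

Recall that a cardinal is \emph{$\xi$-Mahlo} if it is inaccessible and, for each $\zeta<\xi$, the $\zeta$-Mahlo cardinals are stationary in it. Starting from weak inaccessibility instead defines \emph{weakly $\xi$-Mahlo}. The principle $\square(\kappa)$ asserts that some $C$-sequence is coherent but has no thread. Here \emph{coherent} means that $C_\delta=C_\alpha\cap\delta$ whenever $\delta\in\acc C_\alpha$, and a \emph{thread} is a club $A\subseteq\kappa$ with $A\cap\gamma=C_\gamma$ for all $\gamma\in\acc A$.

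The following theorem contains \cite[Theorem~18]{HK}, where $\kappa$ is assumed throughout to be a strong limit cardinal in the extension. That assumption implies both hypotheses in (2), since an injection from $\kappa$ into $\mathcal P(\theta)$ in $V$, for $\theta<\kappa$, would still be one in $V[G]$.

\begin{theorem}\label{thm:main}
Let $\PP$ be $(\kappa,\mu)$-reflective, or just satisfy \textup{(A)} and \textup{(B)}. Then in $V$ the set $T$ is stationary, and:
\begin{enumerate}
\item Any fewer than $\mu$ stationary subsets of $T$ reflect simultaneously, and they do so at almost all $\alpha$.
\item If $\kappa$ is a cardinal in some $V[G]$, then $\kappa$ is weakly $\mu$-Mahlo. If moreover $\kappa$ is a strong limit in $V$, then it is $\mu$-Mahlo.
\item $\square(\kappa)$ fails.
\end{enumerate}
\end{theorem}
\begin{proof}
We saw that $T\in F$, so it is stationary. Corollary~\ref{cor:reflection} and Lemma~\ref{lem:filter}(1) give (1).

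For (2), let $M_\xi$ be the set of weakly $\xi$-Mahlo cardinals below $\kappa$. It suffices to show by induction that $M_\xi\in F$ for all $\xi<\mu$. By Lemma~\ref{lem:regular} almost all $\alpha$ are regular. In particular $\kappa$ is weakly inaccessible, the limit cardinals form a club in it, and $M_0\in F$. Suppose $M_\zeta\in F$ for all $\zeta<\xi$. Then the sets $M_\zeta\cap T$ are stationary, so by (1) they all reflect at almost every $\alpha$. Any such $\alpha$ in $M_0$ belongs to $M_\xi$, and thus $M_\xi\in F$. If $\kappa$ is a strong limit in $V$, use the club of strong limit cardinals and omit the word ``weakly''.

For (3), apply Theorem~\ref{thm:clubs} to a coherent sequence. Any $\delta<\delta'$ in $D\cap T$ lie in a common $\acc C_\alpha$, so $C_\delta=C_{\delta'}\cap\delta$. Hence $A=\bigcup\{C_\delta\mid\delta\in D\cap T\}$ is unbounded in $\kappa$, and $A\cap\delta=C_\delta$ for $\delta\in D\cap T$. Every limit point $\gamma<\kappa$ of $A$ lies in $\acc C_\delta$ for some such $\delta$, so $\gamma\in A$ and $A\cap\gamma=C_\gamma$. Thus $A$ is a thread.
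\end{proof}

Since only (A) and (B) were used, a homogeneous forcing is subject to these restrictions even if it adds subsets of $\mu$.

\begin{corollary}
Suppose that a weakly homogeneous forcing makes the regular cardinal $\kappa$ a singular cardinal of cofinality $\mu>\omega$. Then it changes a cofinality below $\kappa$, and in $V$ the cardinal $\kappa$ is weakly $\mu$-Mahlo and $\square(\kappa)$ fails.
\end{corollary}
\begin{proof}
Property (A) is assumed. Property (B) holds because all conditions of a weakly homogeneous forcing agree on statements whose parameters come from $V$.
\end{proof}

\begin{remark}
The other source of reflective forcings in \cite{HK} is amalgamation, and for completeness we repeat the argument of \cite[Theorem~11]{HK} in our terms. Let $\PP$ be any forcing that forces $\cf(\kappa)=\mu$. Suppose that $\QQ$ adds no subsets of $\mu$, and that any $p,p'\in\PP$ belong to $V$-generic filters $G,G'$ lying in a common $\QQ$-extension $V[H]$. Then $\cf(\kappa)=\mu<|\kappa|$ in $V[H]$, so no $p$ forces $|\kappa|=\mu$, and (A) holds. If $p$ forces that $X$ is non-stationary and $c'\colon\mu\to\kappa$ is an increasing, continuous and cofinal map in $V[G']$, then in $V[H]$ some club $E\subseteq\mu$ has $c'[E]\cap X=\varnothing$. As $E\in V$, the set $X$ is non-stationary in $V[G']$. So no $p'$ forces that $X$ is stationary, and (B) holds.
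\end{remark}

\section{A Question}

The induction in Theorem~\ref{thm:main}(2) stops at $\mu$ because Lemma~\ref{lem:filter}(1) only allows us to intersect fewer than $\mu$ sets.

\begin{question}
Suppose that $\PP$ is $(\kappa,\mu)$-reflective and keeps $\kappa$ a strong limit cardinal. Can there be $\mu$ stationary subsets of $T$ with no common reflection point?
\end{question}

Hayut and Karagila conjecture that the least $\omega_1$-Mahlo cardinal $\kappa$ can carry a $(\kappa,\omega_1)$-reflective forcing. An example that keeps $\kappa$ a strong limit would give a positive answer, witnessed by the sets of $\xi$-Mahlo cardinals in $T$ for $\xi<\omega_1$.

\end{document}
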